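# Weakest preconditions of monadic second-order graph conditions by splitting sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poskitt and Plump proved that their monadic second-order graph conditions (M-conditions) are effectively closed under weakest liberal preconditions of double-pushout rules with application conditions. We give a short, self-contained proof. Every M-condition reduces to a fragment whose atoms say that two sets contain a related pair of items. On this fragment, passing backwards through a rule takes two clauses. An atom stays unchanged or becomes true, and a set quantifier guesses the part of its set that lies in the right-hand side.

## 1. The theorem and earlier proofs

Fix a finite label alphabet. Definitions are recalled in Section 2.

**Theorem** (Poskitt and Plump [10, Theorems 4 and 5]). *Given a rule $r$ with left and right application conditions, and an M-constraint $c$, one can compute M-constraints $\mathrm{Pre}(r,c)$ and $\mathrm{App}(r)$ such that, for every graph $G$,*

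$$
\begin{aligned}
G\models \mathrm{Pre}(r,c)&\iff H\models c\ \text{ for every } H \text{ with } G\Rightarrow_r H,\\
G\models \mathrm{App}(r)&\iff G\Rightarrow_r H\ \text{ for some } H .
\end{aligned}
$$

Thus $\mathrm{Pre}(r,c)$ is the weakest liberal precondition. It is equivalent to $\mathrm{Pre}(r,c)\vee\neg\mathrm{App}(r)$, the form used in [10]. For a finite set of rules, take the conjunction of the Pre's and the disjunction of the App's.

*A remark on the statement.* Theorem 5 of [10] is worded as "$G\models\mathrm{Pre}(r,c)$ iff $H\models c$" for each derivation $G\Rightarrow_r H$. No formula can do this literally. Let $r$ add a loop, let $G$ have two nodes of which exactly one has a loop, and let $c$ say that every node has a loop. Then one result satisfies $c$ and the other does not. The statement above is what the construction in [10] expresses and what its Hoare logic uses. The equivalence for a single derivation does hold for conditions on the *match*, and we prove that too (Section 6).

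### Previous proofs

The proof in [10] extends the first-order method of Habel, Pennemann and Rensink [7, 8]. It first shifts the postcondition onto the right-hand side by enumerating overlaps at every nesting level. It then moves the result to the left-hand side by pushout complements and derived rules, recording the future set memberships of created items. Path predicates need a separate decomposition, whose proof has seven cases. Several steps are imported from [7, 9]. Flick [6] and Wulandari and Plump [13] develop related staged constructions for other assertion languages.

General theory offers a second route:

1. Translate M-conditions into monadic second-order logic (MSO).
2. Encode the rule as an MSO transduction with parameters and copying. The empty graph, which has no items to copy, needs separate treatment.
3. Apply the Backwards Translation Theorem [4].
4. Translate the resulting formula back into an M-constraint, as in [10, Appendix A].

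This is short to state, but the work lies in the results it invokes.

### What is new

The contribution is the proof. We work in a fragment of M-conditions that is as expressive as the whole language and whose atoms need no rewriting when a rule is applied. Deletion, creation and gluing are then all handled by one equation, $X\cap L=A\cap K$.

Compared with [10], the proof has no shifting of conditions, no derived rules and no path decomposition. Compared with the second route, it keeps only the counterpart of step 1 (Lemma 1). The two-clause recursion of Lemma 2 replaces the transduction and the general theorem. Step 4 disappears, because the output is already an M-constraint. Beyond the definition of rule application, no outside result is used.

The underlying ideas are classical. Replacing elements by singleton sets is standard [1, 12], as is defining reachability through closed sets. Splitting a quantified set along a decomposition is the basis of the composition method [5, 11]. It was applied to graphs by Courcelle [3], and to a logic of subobjects by Bruggink and König [2]. The membership sets of [10] are also a form of it.

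## 2. Definitions

These are the definitions of [10].

**Graphs.** Graphs are finite, directed and labelled. Loops, parallel edges and the empty graph are allowed. We identify a graph with its set of *items*, that is, its nodes and edges. Morphisms preserve sources, targets and labels.

Each item and each set variable has a *sort*, node or edge. An *interpretation* $I$ in $G$ assigns to some set variables subsets of $G$ of the same sort.

**M-conditions.** The M-conditions over a graph $P$ are generated by $\mathsf{true}$, Boolean connectives, set quantifiers $\exists X$, and the form

$$\exists(a\colon P\hookrightarrow C\mid\gamma,\ d).$$

Here $a$ is an injective morphism and $d$ is an M-condition over $C$. The expression $\gamma$ is a Boolean combination of $\mathsf{true}$, $x\in X$ and $\mathsf{path}(v,w,\mathsf{not}\ E)$, where $x$ is an item, $v,w$ are nodes and $E$ is a possibly empty set of edges, all from $C$.

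For an injective $p\colon P\to G$, satisfaction $p\models^I c$ treats connectives and set quantifiers as usual. The displayed form holds if some injective $q\colon C\to G$ with $q\circ a=p$ makes $\gamma$ true and satisfies $d$. Here $x\in X$ means $q(x)\in I(X)$. The path predicate means that $G$ has a directed path from $q(v)$ to $q(w)$, possibly of length zero, that avoids $q(E)$.

An *M-constraint* is an M-condition over $\emptyset$ that is closed, meaning that it has no free set variables. A graph $G$ satisfies it if $\emptyset\to G$ does. By renaming items from the outside in, we assume that all morphisms $a$ in conditions are inclusions.

**Rules.** A rule consists of graphs $L\supseteq K\subseteq R$ and M-conditions $\mathrm{ac}_L$ over $L$ and $\mathrm{ac}_R$ over $R$. By renaming, we assume $L\cap R=K$. We also assume that both conditions are closed. This loses nothing, since in [10] any $\gamma$ containing an unbound variable evaluates to false and can be replaced by false.

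We use the usual concrete description of the double pushout. An injective match $g\colon L\to G$ admits a *plain derivation* exactly when it satisfies the *dangling condition*: every edge of $G$ incident with a node of $g(L\setminus K)$ lies in $g(L)$. Deleting $g(L\setminus K)$ gives a graph $D$. Attaching a fresh copy of $R\setminus K$ gives the result $H$ and the comatch $h\colon R\to H$. After renaming items so that $g$ and $h$ are inclusions, we have unions of subgraphs

$$G=L\cup D,\qquad H=R\cup D,\qquad L\cap D=K=R\cap D. \tag{1}$$

We write $G\Rightarrow_r H$ if there is a plain derivation with $g\models\mathrm{ac}_L$ and $h\models\mathrm{ac}_R$.

## 3. Flat formulas

Every graph $G$ carries the following binary relations on its items, with one relation $\mathsf{lab}^b$ for each label $b$:

$$
\begin{aligned}
\mathsf{eq}_G&=\{(x,x): x\in G\}, &
\mathsf{src}_G&=\{(e,v): v\text{ is the source of }e\},\\
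\mathsf{lab}^b_G&=\{(x,x): x\text{ has label }b\}, &
\mathsf{tgt}_G&=\{(e,v): v\text{ is the target of }e\}.
\end{aligned}
$$

A subgraph contains the end nodes of its edges. So each of these relations $\rho$ satisfies:

$$\text{if } C \text{ is a subgraph of } G \text{ and } x\in C,\text{ then }\ (x,y)\in\rho_G\iff(x,y)\in\rho_C. \tag{2}$$

A *flat formula* is built from $\mathsf{true}$ and atoms $\rho(X,Y)$ by Boolean connectives and set quantifiers, where

$$G,I\models\rho(X,Y)\iff (x,y)\in\rho_G\ \text{ for some } x\in I(X),\ y\in I(Y).$$

We write $X\sim Y$ for $\mathsf{eq}(X,Y)$, which says that the two sets intersect, and $X\not\sim Y$ for its negation.

**Flat formulas are M-conditions.** Over any graph $P$, the atom $\rho(X,Y)$ can be read as an abbreviation of

$$\bigvee_{C}\ \bigvee_{(x,y)\in\rho_C}\exists(P\hookrightarrow C\mid x\in X\ \mathsf{and}\ y\in Y,\ \mathsf{true}). \tag{3}$$

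Here $C$ ranges over the extensions of $P$ by at most three items, of which there are finitely many up to renaming. The items $x,y$ are restricted to the sorts of $X,Y$.

Indeed, if an injective $p\colon P\to G$ satisfies a disjunct via $q$, then $(q(x),q(y))$ witnesses the atom. Conversely, given a witness $(x,y)$ in $G$, take for $C$ a copy of the least subgraph containing $p(P)$ and $x$.

The Theorem needs only $P=\emptyset$: *every closed flat formula is an M-constraint.*

**M-conditions can be made flat.** For each item $x$, reserve a set variable $\hat x$ of the same sort, its *name*, which does not occur in the given conditions. For a morphism $p\colon P\to G$, let $\hat p$ be the interpretation $\hat x\mapsto\{p(x)\}$ for $x\in P$. For a set $N$ of items, $\exists\hat N$ quantifies the names of all its members. Auxiliary bound variables are always chosen fresh.

The formula

$$\mathrm{One}(X):=\ X\sim X\ \wedge\ \forall Y\,\forall Z\,(X\sim Y\wedge X\sim Z\to Y\sim Z),$$

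with $Y,Z$ of the sort of $X$, says that $X$ is a singleton. The first conjunct excludes the empty set, and the second fails exactly when $X$ has two distinct members. Hence, for a graph $C$, the formula

$$\mathrm{Emb}_C:=\ \bigwedge_{x\in C}\mathrm{One}(\hat x)\ \wedge\bigwedge_{x\ne y\in C}\hat x\not\sim\hat y\ \wedge\ \bigwedge_{\rho}\bigwedge_{(x,y)\in\rho_C}\rho(\hat x,\hat y)$$

holds in $G$ exactly when the names of $C$ are interpreted by $\hat q$ for an injective morphism $q\colon C\to G$.

**Lemma 1.** *From an M-condition $c$ over $P$ one can compute a flat formula $c^\flat$, whose free variables are among those of $c$ and the names of $P$, such that*

$$p\models^I c\iff G,\ I\cup\hat p\models c^\flat$$

*for every injective $p\colon P\to G$ and every interpretation $I$ of the free variables of $c$.*

*Proof.* Let $\flat$ commute with $\mathsf{true}$, connectives and set quantifiers, and put

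$$
\begin{aligned}
\exists(P\hookrightarrow C\mid\gamma,d)^\flat&:=\ \exists\,\widehat{C\setminus P}\ (\mathrm{Emb}_C\wedge\gamma^\flat\wedge d^\flat),\\
(x\in X)^\flat&:=\ \hat x\sim X,\\
\mathsf{path}(v,w,\mathsf{not}\ E)^\flat&:=\ \forall X\Big(\hat v\sim X\wedge\hat w\not\sim X\to
\exists F\big(\mathsf{src}(F,X)\wedge\neg\mathsf{tgt}(F,X)\wedge\textstyle\bigwedge_{e\in E}\hat e\not\sim F\big)\Big).
\end{aligned}
$$

In the last line $X$ has node sort and $F$ has edge sort.

In the first line, the values of the quantified names that satisfy $\mathrm{Emb}_C$ correspond exactly to the injective extensions $q\colon C\to G$ of $p$. The lemma therefore follows by induction once the other two lines are correct under $\hat q$. The second clearly is.

In the third, the subformula $\exists F(\dots)$ says that some edge outside $q(E)$ leads from $X$ to its complement. Given such an edge, take $F$ to be its singleton. Given $F$, take any of its edges with source in $X$. Now a path from $q(v)$ to $q(w)$ avoiding $q(E)$ supplies such an edge for every $X$ that contains $q(v)$ but not $q(w)$. If there is no such path, the set $X$ of nodes reachable from $q(v)$ without using $q(E)$ refutes the formula. ∎

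## 4. Passing backwards through a rule

Fix $L\supseteq K\subseteq R$. Let $\varphi$ be flat, with its bound variables renamed so that none is a name. Let $\alpha$ interpret its free variables in the fixed finite graph $R$. We define a flat formula $\varphi^\alpha$. The operation commutes with $\mathsf{true}$ and the connectives, and

$$
\begin{aligned}
\rho(X,Y)^\alpha&:=\begin{cases}\mathsf{true}&\text{if } R,\alpha\models\rho(X,Y),\\ \rho(X,Y)&\text{otherwise,}\end{cases}\\[4pt]
(\exists X\,\psi)^\alpha&:=\ \bigvee_{A}\ \exists X\,\big(\,[X\cap L=A\cap K]\ \wedge\ \psi^{\alpha[X\mapsto A]}\,\big).
\end{aligned}
$$

Here $A$ ranges over the subsets of $R$ of the sort of $X$. The guard $[X\cap L=A\cap K]$ is the conjunction of $\hat x\sim X$ for $x\in A\cap K$ and $\hat x\not\sim X$ for all other $x\in L$. The formula $\varphi^\alpha$ is computable, and its free variables are among those of $\varphi$ and the names of $L$.

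**Lemma 2.** *Assume (1). Let $I$, $J$ and $\alpha$ be interpretations in $G$, $H$ and $R$ respectively, such that $I(\hat x)=\{x\}$ for all $x\in L$, and*

$$I(X)=J(X)\cap D,\qquad\alpha(X)=J(X)\cap R$$

*for every free variable $X$ of $\varphi$. Then $H,J\models\varphi$ if and only if $G,I\models\varphi^\alpha$.*

*Proof.* We use induction on $\varphi$. The Boolean cases are immediate.

*Atoms.* By (1) and (2), $\rho_H=\rho_R\cup\rho_D$. So an atom holds in $(H,J)$ iff it holds in $(R,\alpha)$ or in $(D,I)$. Since $I(X),I(Y)\subseteq D$, it holds in $(D,I)$ iff it holds in $(G,I)$, again by (2). This is the first clause.

*Quantifiers.* We claim that the pairs $(S\cap D,\ S\cap R)$ with $S\subseteq H$ are exactly the pairs $(B,A)$ with

$$B\subseteq G,\qquad A\subseteq R,\qquad B\cap L=A\cap K. \tag{4}$$

A pair of the first kind satisfies (4), because both sides of the equation equal $S\cap K$. Conversely, assume (4). Then $B\cap L\subseteq K$, so $B\subseteq D$. The set $S=A\cup B\subseteq H$ therefore satisfies

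$$S\cap D=(A\cap K)\cup B=B,\qquad S\cap R=A\cup(B\cap K)=A.$$

This proves the claim, and the correspondence respects sorts.

Under $I$, the guard says precisely that the value $B$ of $X$ satisfies (4). Hence $G,I\models(\exists X\psi)^\alpha$ iff, for some $S\subseteq H$ of the sort of $X$,

$$G,\ I[X\mapsto S\cap D]\ \models\ \psi^{\alpha[X\mapsto S\cap R]}.$$

Since $X$ is not a name, the induction hypothesis applies. It turns this into $H,J[X\mapsto S]\models\psi$, as required. ∎

*Example.* Let $\varphi=\exists X\,(X\sim X)$ with $X$ of node sort, which says that there is a node. For the rule that deletes an isolated node $v$, we obtain $\exists X\,(\hat v\not\sim X\wedge X\sim X)$: there is a node other than $v$. For the rule that creates a node from nothing, we obtain $\exists X\,(X\sim X)\vee\exists X\,\mathsf{true}$, which holds even in the empty graph.

## 5. Proof of the Theorem

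Let $\alpha_0(\hat x)=\{x\}$ for $x\in R$. For a flat formula $\varphi$ whose free variables are names of $R$, put

$$\mathrm{Back}(\varphi):=\ \exists\,\widehat{R\setminus K}\ \Big(\bigwedge_{x\in R\setminus K}\hat x\not\sim\hat x\ \wedge\ \varphi^{\alpha_0}\Big).$$

This is $\varphi^{\alpha_0}$ with the names of created items set to $\emptyset$. Its free variables are names of $L$. For every plain derivation from $G$ to $H$ with match $g$ and comatch $h$,

$$G,\hat g\models\mathrm{Back}(\varphi)\iff H,\hat h\models\varphi. \tag{5}$$

To see this, rename items so that (1) holds. Apply Lemma 2 with $J=\hat h$ and $\alpha=\alpha_0$, and with $I$ extending $\hat g$ by $\hat x\mapsto\emptyset$ for $x\in R\setminus K$. The hypotheses hold because $\{x\}\cap D$ is $\{x\}$ for $x\in K$ and is empty for $x\in R\setminus K$.

Under $\hat g$, the dangling condition is expressed by

$$\mathrm{Dang}:=\bigwedge_{v\text{ a node of }L\setminus K}\forall F\,\Big(\big(\mathsf{src}(F,\hat v)\vee\mathsf{tgt}(F,\hat v)\big)\to\bigvee_{e\text{ an edge of }L}\hat e\sim F\Big).$$

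Indeed, its instances with $F$ a single edge are the dangling condition, and they imply the instances for all edge sets $F$. Now put

$$\mathrm{Step}(r,c):=\ \exists\hat L\ \Big(\mathrm{Emb}_L\ \wedge\ \mathrm{Dang}\ \wedge\ \mathrm{ac}_L^\flat\ \wedge\ \mathrm{Back}\big(\mathrm{ac}_R^\flat\wedge c^\flat\big)\Big).$$

This is a closed flat formula, hence an M-constraint, and it is computable from $r$ and $c$. Its first two conjuncts say that the names of $L$ describe an injective match $g$ admitting a plain derivation. By Lemma 1, the third says that $g\models\mathrm{ac}_L$. By (5) and Lemma 1, the fourth says that the comatch satisfies $\mathrm{ac}_R$ and the result satisfies $c$. Thus

$$G\models\mathrm{Step}(r,c)\iff\text{there is an } H \text{ with } G\Rightarrow_r H \text{ and } H\models c .$$

Take $\mathrm{Pre}(r,c):=\neg\,\mathrm{Step}(r,\neg c)$ and $\mathrm{App}(r):=\mathrm{Step}(r,\mathsf{true})$. ∎

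## 6. The remaining translation theorems of [10]

The proof above did not need Theorems 1–3 of [10]. They follow quickly as well.

**Corollary 1** ([10, Theorem 1]). *M-constraints and MSO sentences over graphs, with node and edge set quantifiers, are effectively equally expressive.*

*Proof.* Lemma 1 makes an M-constraint flat. Flat formulas are MSO formulas, since $\rho(X,Y)$ says $\exists x\in X\ \exists y\in Y\ \rho(x,y)$.

Conversely, take an MSO sentence. By introducing variables for terms, assume that its atoms are

$$x=y,\quad \mathsf{lab}_b(x),\quad s(e)=v,\quad t(e)=v,\quad x\in X.$$

Replace these by

$$\hat x\sim\hat y,\quad \mathsf{lab}^b(\hat x,\hat x),\quad \mathsf{src}(\hat e,\hat v),\quad \mathsf{tgt}(\hat e,\hat v),\quad \hat x\sim X.$$

Write $\forall$ as $\neg\exists\neg$, and replace each element quantifier $\exists x\,(\dots)$ by $\exists\hat x\,(\mathrm{One}(\hat x)\wedge\dots)$. Each element is now represented by its singleton, so the result is an equivalent closed flat formula. ∎

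**Corollary 2** (including [10, Theorems 2 and 3]). *Let $r$ be a rule, $c$ an M-constraint and $d$ a closed M-condition over $R$. One can compute closed M-conditions $c'$ over $R$, and $d',c''$ over $L$, with the following properties.*

1. *For every injective $h\colon R\to H$, we have $h\models c'$ iff $H\models c$.*
2. *For every plain derivation from $G$ to $H$ with match $g$ and comatch $h$, we have $g\models d'$ iff $h\models d$, and $g\models c''$ iff $H\models c$.*

*Proof.* Let $\varphi$ be flat, with free variables among the names of a graph $P$. Reading atoms over $P$ by (3), form the closed M-condition

$$\langle\varphi\rangle_P:=\ \exists\hat P\,\Big(\bigwedge_{x\in P}\big(\mathrm{One}(\hat x)\wedge\exists(\mathrm{id}_P\mid x\in\hat x,\ \mathsf{true})\big)\ \wedge\ \varphi\Big).$$

At an injective $p\colon P\to G$, the big conjunction forces $\hat x=\{p(x)\}$. So $p\models\langle\varphi\rangle_P$ iff $G,\hat p\models\varphi$. By Lemma 1 and (5), we can take

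$$c'=\langle c^\flat\rangle_R,\qquad d'=\langle\mathrm{Back}(d^\flat)\rangle_L,\qquad c''=\langle\mathrm{Back}(c^\flat)\rangle_L.\qquad ∎$$

**Scope.** Our preconditions are equivalent to those of [10], so they can be used unchanged in its Hoare logic. The simplification concerns the construction and its proof, and we do not claim smaller output. Both constructions can grow exponentially with quantifier depth. Ours also expands path predicates and introduces set quantifiers even for first-order input, so the formulas of [10] may be easier to read in calculations by hand.
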